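\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Short progressions in $k$-AP free sets]{Sets without long progressions cannot have too many three-term progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest number $f_{s,k}(n)$ of $s$-term arithmetic progressions that $n$ integers can span without spanning one of length $k$. Let $\delta=r_k(n)/n$ be the extremal density in Szemer\'edi's theorem. Fox and Pohoata showed that $f_{s,k}(n)/n^2$ lies between constant multiples of $\delta^{2(s-2)}$ and $\delta^{1/25}$. We replace the first exponent by $s-2+o(1)$, and the second by one which is always at least $1/6$ and tends to $1$ as $k\to\infty$. For $s=3$, the case considered by Erd\H{o}s, the two exponents now match asymptotically.
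\end{abstract}

\maketitle

\section{Introduction}

A $k$-term arithmetic progression in an abelian group is a sequence $x,x+h,\dots,x+(k-1)h$, and it is \emph{non-trivial} when $h\ne0$. A set containing no non-trivial progression of this length is \emph{$k$-AP free}. For $k\geq3$, let $r_k(n)$ be the maximum size of a $k$-AP free subset of $[n]=\{1,\dots,n\}$, and put
$$\delta_k(n)=r_k(n)/n.$$
Szemer\'edi \cite{Sz} proved that $\delta_k(n)\to0$ as $n\to\infty$.

The rate of decay is still unknown. The constructions of Behrend \cite{Behrend} and Rankin \cite{Rankin} give
\begin{equation}\label{Rankin}
\delta_k(n)\geq 2^{-O_k\left((\log n)^{1/\lceil\log k\rceil}\right)};
\end{equation}
see \cite{EHPS} for a recent refinement. Upper bounds were obtained by Gowers \cite{Gowers}, Green and Tao \cite{GT}, Kelley and Meka \cite{KM}, and Leng, Sah and Sawhney \cite{LSS}, among others. A recent preprint of OpenAI \cite{OpenAI} gives $\delta_k(n)\ll_k 2^{-(\log n)^{c_k}}$ with $c_k>0$ for every $k$. Of these results we will need only those of Szemer\'edi and Behrend. Logarithms are to base $2$, and the constants implied by $\ll$, $\gg$ and $O(\cdot)$ depend only on the indicated subscripts.

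Write $f_s(A)$ for the number of increasing $s$-term progressions in $A\subset\Z$, and $f_{s,k}(n)$ for the maximum of $f_s(A)$ over all $k$-AP free sets $A$ of size $n$. Erd\H{o}s \cite[page 119]{Erdos} asked whether, for each $k$, the function $f_{3,k}(n)$ is smaller than $n^2$ by a power of $n$. After work of Simmons and Abbott \cite{SA}, Fox and Pohoata \cite{FP} showed that it is not. They proved that for $k>s\geq3$ and all large $n$,
\begin{equation}\label{FPbound}
\delta_k(n)^{2(s-2)}\,n^2\ll_s f_{s,k}(n)\ll\delta_k(n)^{1/25}\,n^2 .
\end{equation}
Each advance on $r_k(n)$ can be inserted into \eqref{FPbound}, but to our knowledge the two exponents have not been improved. In particular, if $f_{3,k}(n)/n^2$ is written as a power of $\delta_k(n)$, then \eqref{FPbound} only places the exponent between $1/25$ and $2$. We show that it tends to $1$ as $k$ grows.

\begin{theorem}\label{main}
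For every $\eps>0$ there is a $k_0$ such that, for all $k\geq k_0$,
$$1-\eps\leq\liminf_{n\to\infty}\frac{\log\left(n^2/f_{3,k}(n)\right)}{\log\left(n/r_k(n)\right)}\leq\limsup_{n\to\infty}\frac{\log\left(n^2/f_{3,k}(n)\right)}{\log\left(n/r_k(n)\right)}\leq1.$$
\end{theorem}

More generally, we improve both sides of \eqref{FPbound} for every pair $k>s\geq3$.

\begin{theorem}\label{UpLow}
Let $k>s\geq3$ and $n\geq s$ be integers, and put $\delta=\delta_k(n)$.
\begin{enumerate}
\item[(a)] We have $f_{s,k}(n)\ll\delta^{1/6}n^2$.
\item[(b)] For every $\eps>0$ there is a $k_0(\eps)$ such that $f_{s,k}(n)\ll_\eps\delta^{1-\eps}n^2$ whenever $k\geq k_0(\eps)$.
\item[(c)] We have $f_{s,k}(n)\geq 2^{-O_s\left(\sqrt{\log(2/\delta)}\right)}\,\delta^{s-2}n^2$.
\end{enumerate}
\end{theorem}

Since $\delta_k(n)\to0$, Theorem \ref{main} follows from parts (b) and (c) with $s=3$. Part (b) is the main result, and by (c) its exponent cannot be replaced by any number larger than $1$. Part (a) refines the argument of Fox and Pohoata, and part (c) is their construction with a more careful choice of the ambient interval. We do not determine the exponent for an individual $k$, and for $s\geq4$ the gap between $1$ and $s-2$ remains.

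The upper bound in \eqref{FPbound} is proved by modelling a large piece of $A$ inside an interval. If $A$ has $pn^2$ three-term progressions, the model has density $p^{O(1)}$. To reach density $p^{1+\eps}$, we glue together many translates of the model without creating a long progression. This is the content of the next theorem, where $\Z_N=\Z/N\Z$.

\begin{theorem}\label{sumset}
Let $0<\eps\leq1$. Suppose that $k$ and the prime $N$ are sufficiently large, and $\beta>0$ is sufficiently small, all in terms of $\eps$ only. Let $S\subset\Z_N$ be $k$-AP free, let $X,Z\subset\Z_N$ have at least $\beta N$ elements each, and let $\alpha\geq\beta$. If $|(x+Z)\cap S|\geq\alpha|Z|$ for every $x\in X$, then
$$\delta_k(N)\geq\alpha\beta^{\eps}.$$
\end{theorem}

We deduce Theorem \ref{UpLow} from Theorem \ref{sumset} in Section 2, and prove Theorem \ref{sumset} in Section 3. The standard tools are stated where they are first used. We write $mX$ for the $m$-fold sumset of $X$, and $\lambda\cdot X$ for the dilate $\{\lambda x:x\in X\}$.

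\section{Proof of Theorem \ref{UpLow}}

We begin with the upper bounds. A progression is determined by its first three terms, so it is enough to treat $s=3$. A $k$-AP free subset of $\Z_N$ has at most $r_k(N)$ elements, and covering $[N]$ by $\lceil N/n\rceil$ intervals of length $n$ shows that
\begin{equation}\label{mono}
\delta_k(N)\leq2\delta\qquad\text{for all }N\geq n.
\end{equation}

To pass from $\Z$ to $\Z_N$ we use a form of Ruzsa's modelling argument \cite{Ruzsa}. Given $N$, choose $\theta\in[0,1)$ uniformly at random and put
$$\phi(x)=\lfloor N\theta x\rfloor\bmod N.$$
Then $\phi(x+z)-\phi(x)-\phi(z)\in\{0,1\}$ for all integers $x,z$. Call an integer $w$ \emph{bad} if $w\neq0$ and $\theta w$ is at distance less than $2/N$ from an integer. Each $w$ is bad with probability at most $4/N$. If $\phi(a)+\phi(c)=2\phi(b)$, then $a+c-2b$ is zero or bad. Taking $c=b$, we see that if $\phi(a)=\phi(b)$, then $a-b$ is zero or bad. This gives the following.
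\begin{enumerate}
\item[$(*)$] If $S\subset\Z$ is $k$-AP free and no number $a+c-2b$ with $a,b,c\in S$ is bad, then $\phi$ is injective on $S$ and $\phi(S)$ is $k$-AP free.
\end{enumerate}
Indeed, a non-trivial progression in $\phi(S)$ lifts to a non-constant sequence in $S$ whose second differences vanish.

\begin{lemma}\label{model}
If $S$ is a finite non-empty $k$-AP free set of integers and $N\geq8|S+S|$, then $r_k(N)\geq|S|/2$.
\end{lemma}

\begin{proof}
Delete $b\in S$ if the translate $(S+S)-2b$ contains a bad integer. This has probability at most $1/2$, so for some $\theta$ at least half of $S$ remains. The remaining set satisfies the hypothesis of $(*)$.
\end{proof}

We can now prove (a). Let $A$ be a $k$-AP free set of $n$ integers. For $c\in A$ put $A_c=A\cap(2c-A)$, and define $p\in(0,1]$ by $\sum_{c\in A}|A_c|=pn^2$. Then $f_3(A)\leq pn^2$. We use dependent random choice as in \cite{Gowers,FS,FP}, keeping track of the symmetry of $A_c$ about $c$.

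Let $P$ be the set of integers with at least $p^2n/16$ representations as a difference of two elements of $A$. Then $P=-P$ and $|P|\leq16p^{-2}n$. Let $e_c$ be the number of pairs $(a,b)\in A_c^2$ with $a-b\notin P$. Since $a-b=(2c-b)-(2c-a)$, such a pair lies in $A_c^2$ for fewer than $p^2n/16$ values of $c$. By the Cauchy--Schwarz inequality,
$$\sum_{c\in A}\left(|A_c|^2-8e_c\right)\geq p^2n^3-\tfrac12p^2n^3 .$$
We may therefore fix $c$ with $|A_c|\geq pn/2$ and $e_c\leq|A_c|^2/8$.

Let $A'$ consist of those $a\in A_c$ such that $a-b\notin P$ for at most a quarter of all $b\in A_c$. Then $|A'|\geq|A_c|/2\geq pn/4$. The reflection $x\mapsto2c-x$ preserves $A_c$ and negates differences, so $A'=2c-A'$. For $a,a'\in A'$, at least half of all $b\in A_c$ give a representation $a-a'=(a-b)-(a'-b)$ as a difference of two elements of $P$. Hence
$$|A'+A'|=|A'-A'|\leq2|P|^2/|A_c|\leq2^{10}p^{-5}n.$$
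Lemma \ref{model} with $N=\lceil2^{13}p^{-5}n\rceil$ and \eqref{mono} give $pn/8\leq r_k(N)\ll\delta p^{-5}n$. Thus $p\ll\delta^{1/6}$, which proves (a).

For (b) we need two standard results. Let $E(X,Z)$ be the number of solutions of $x+z=x'+z'$ with $x,x'\in X$ and $z,z'\in Z$. The first result is the Balog--Szemer\'edi--Gowers theorem (see \cite{Gowers} or \cite[Section 2.5]{TV}).

\begin{theorem}\label{BSG}
If $K\geq2$ and $Z$ is a finite set of integers with $E(Z,Z)\geq|Z|^3/K$, then some $Z'\subset Z$ satisfies $|Z'|\geq K^{-O(1)}|Z|$ and $|Z'+Z'|\leq K^{O(1)}|Z'|$.
\end{theorem}

The second is the Pl\"unnecke--Ruzsa inequality (see \cite{Petridis}).

\begin{lemma}\label{PR}
Let $Y,B$ be finite non-empty subsets of an abelian group with $|Y+B|\leq K|Y|$, and let $m$ be a positive integer. Then $|Y'+mB|\leq K^m|Y'|$ for some non-empty $Y'\subset Y$, and $|mB-mB|\leq K^{2m}|Y|$.
\end{lemma}

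Let $0<\eps\leq1$. Let $S,X,Z$ be sets of $n$ integers with $S$ being $k$-AP free, and suppose that at least $pn^2$ pairs in $X\times Z$ have their sum in $S$. We claim that there are $k_0$ and $p_0\in(0,1/2]$, depending only on $\eps$, such that
\begin{equation}\label{claim}
p^{1+\eps}\leq16\delta\qquad\text{if }k\geq k_0\text{ and }0<p\leq p_0 .
\end{equation}
This implies $p\leq16\delta^{1-\eps}$, so (b) follows on taking $S=2\cdot A$, $X=Z=A$ and $p=p_0f_3(A)/n^2$.

To prove \eqref{claim}, we pass to sets with small sumsets while losing only a constant factor in $p$. Let $Z_1$ be the set of $z\in Z$ with $|(X+z)\cap S|\geq pn/2$. At least $pn^2/2$ pairs in $X\times Z_1$ have their sum in $S$, so $|Z_1|\geq pn/2$ and $E(X,Z_1)\geq p^2n^3/4$. Since $E(X,Z_1)^2\leq E(X,X)E(Z_1,Z_1)$ and $E(X,X)\leq n^3$, we get $E(Z_1,Z_1)\geq p^4n^3/16$. By Theorem \ref{BSG} and Lemma \ref{PR}, there is a set $Z_2\subset Z_1$ with
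$$|Z_2|\geq p^{C_1}n\qquad\text{and}\qquad|4Z_2-4Z_2|\leq p^{-C_1}n,$$
where $C_1\geq1$ is an absolute constant.

Let $X_1$ be the set of $x\in X$ with $|(x+Z_2)\cap S|\geq p|Z_2|/4$. At least $pn|Z_2|/2$ pairs in $X\times Z_2$ have their sum in $S$, and at least $pn|Z_2|/4$ of them lie in $X_1\times Z_2$. So for some $u\in S$, the set $X_2=X_1\cap(u-Z_2)$ has at least $p|Z_2|/4$ elements. With $S_2=S\cap(u+Z_2-Z_2)$, we have
\begin{equation}\label{local}
|(x+Z_2)\cap S_2|\geq p|Z_2|/4\qquad\text{for all }x\in X_2.
\end{equation}

Take a prime $N$ between $5p^{-C_1}n$ and $10p^{-C_1}n$, and fix $\theta$ so that $4Z_2-4Z_2$ contains no bad integer. This set contains $X_2-X_2$, $Z_2-Z_2$, and all numbers $a+c-2b$ with $a,b,c\in S_2$. Hence $\phi$ is injective on each of $X_2$, $Z_2$ and $S_2$, and $\phi(S_2)$ is $k$-AP free by $(*)$. By \eqref{local}, for each $x\in X_2$ there is an $e(x)\in\{0,1\}$ with
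$$\left|\big(\phi(x)+e(x)+\phi(Z_2)\big)\cap\phi(S_2)\right|\geq p|\phi(Z_2)|/8 .$$
The set $X_3=\{\phi(x)+e(x):x\in X_2\}$ has at least $|X_2|/2$ elements. So $X_3$ and $\phi(Z_2)$ both have at least $p^{C_2}N$ elements, where $C_2=2C_1+8$.

Apply Theorem \ref{sumset} to $\phi(S_2)$, $X_3$ and $\phi(Z_2)$, with $\alpha=p/8$, $\beta=p^{C_2}$, and $\eps/C_2$ in place of $\eps$. As $N\geq1/p_0$ and $\beta\leq p_0$, its hypotheses hold for a suitable choice of $k_0$ and $p_0$. Together with \eqref{mono} it gives $p^{1+\eps}/8\leq\delta_k(N)\leq2\delta$. This proves \eqref{claim}, and hence (b).

We turn to the lower bound (c). By Behrend's bound, which is \eqref{Rankin} for $k=3$, there is an integer
$$M\leq\delta^{-1}2^{O\left(\sqrt{\log(2/\delta)}\right)}$$
with $r_k(M)\geq r_3(M)\geq1/\delta$. Put $N=2Mn$. If $U\subset[M]$ and $V\subset[n]$ are $k$-AP free, then so is $\{2n(u-1)+v:u\in U,\ v\in V\}\subset[N]$. This is because a second difference of elements of $V$ is less than $2n$ in absolute value, so a progression in this set gives progressions in both $U$ and $V$. Thus $r_k(N)\geq r_k(M)r_k(n)\geq n$, and we may choose a $k$-AP free set $S\subset[N]$ of size $\lfloor n/s\rfloor$.

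The rest is the construction of Fox and Pohoata \cite{FP}. Take $d_1,\dots,d_s$ independent and uniform in $\{-N+1,\dots,N\}$, and let
$$A=\bigcup_{i=1}^s\,(S+d_i+6iN).$$
Two elements of the same block differ by less than $3N$, and elements of different blocks differ by more than $3N$. A non-trivial progression in $A$ therefore lies in one block or meets each block at most once. As $k>s$, the set $A$ is $k$-AP free.

There are $\gg_sN^2$ increasing progressions $(y_1,\dots,y_s)$ in $[N]$. For each of them, the progression $(y_i+6iN)_{i=1}^s$ lies in $A$ with probability $(|S|/2N)^s$. So for some choice of the $d_i$,
$$f_s(A)\gg_sN^2(n/N)^s=(2M)^{2-s}n^2 .$$
If $|A|<n$, we add further elements, each more than twice as large as all the previous ones. This creates no progression of length three or more, and (c) follows. \qed

\section{Proof of Theorem \ref{sumset}}

In this section all sets lie in $G=\Z_N$ with $N$ prime, and $\mu(X)=|X|/N$ is the density of $X$. In every statement involving $\beta$, we assume that $0<\eps\leq1$, and that $\beta$ is sufficiently small and $N$ sufficiently large in terms of $\eps$. We often use the following consequence of averaging: any sets $U_1,\dots,U_m$ have translates whose intersection has density at least $\prod_i\mu(U_i)$.

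The proof has three ingredients. The first finds a piece of $S$ that grows by little more than a factor $1/\alpha$ when we add a polynomially dense set.

\begin{proposition}\label{growth}
For every $\eps$ there is a $C(\eps)\geq1$ with the following property. Suppose that $\mu(X),\mu(Z),\alpha\geq\beta$ and that $|(x+Z)\cap S|\geq\alpha|Z|$ for all $x\in X$. Then there are a non-empty set $Y\subset S$ and a set $T$ with $\mu(T)\geq\beta^{C(\eps)}$ such that
$$|Y+4T-4T|\leq\alpha^{-1}\beta^{-\eps}|Y|.$$
\end{proposition}

It is essential that $\mu(T)$ is polynomial in $\beta$. The almost-periodicity theorem of Croot and Sisask \cite{CS} and its recent improvements \cite{HKL} give quasipolynomial bounds; we avoid this loss by allowing the factor $\beta^{-\eps}$.

The second ingredient confines the differences of long progressions, at a cost that is an arbitrarily small power of $\beta$. That long progressions allow increasingly efficient constructions was pointed out, for subsets of tori, by Hunter \cite{Hunter}; see also the work of Fox and Hunter \cite{FH}.

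\begin{proposition}\label{confine}
For every $\eps$ there is a $k_1(\eps)$ with the following property. If $\mu(W)\geq\beta$, then there is a set $U$ with $\mu(U)\geq\beta^\eps$ such that every $k_1(\eps)$-term progression in $U$ has its common difference in $4W-4W$.
\end{proposition}

The third is an instance of the random partition method of Calinescu, Karloff and Rabani \cite{CKR}.

\begin{lemma}\label{packing}
Let $Y$ be non-empty, and let $B=-B$ contain $0$. There is a set $U$ with $\mu(U)\geq|Y|/|Y+B|$ such that every progression in $U$ with common difference in $B$ lies in a translate of $Y$.
\end{lemma}

\begin{proof}
Order $G$ uniformly at random. Let $t(x)$ be the first element of $x-Y-B$, and put $U=\{x:t(x)\in x-Y\}$. Each $x$ lies in $U$ with probability $|Y|/|Y+B|$, so some ordering gives the required density. If $x,x'\in U$ and $x'-x\in B$, then $t(x)\in x'-Y-B$ and $t(x')\in x-Y-B$, which forces $t(x)=t(x')$. So along a progression in $U$ with difference in $B$, the function $t$ takes a single value $t_0$, and the progression lies in $t_0+Y$.
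\end{proof}

Let us deduce Theorem \ref{sumset}. Apply Proposition \ref{growth} with $\eps/2$ to obtain $Y\subset S$ and $T$, and put $C=C(\eps/2)$ and $B=4T-4T$. Lemma \ref{packing} gives a set $U_1$ of density at least $\alpha\beta^{\eps/2}$. Proposition \ref{confine}, applied to $T$ with parameters $\beta^C$ and $\eps/(2C)$, gives a set $U_2$ of density at least $\beta^{\eps/2}$. Suitable translates of $U_1$ and $U_2$ meet in a set $U$ of density at least $\alpha\beta^\eps$. If $k\geq k_1(\eps/(2C))$, then a $k$-term progression in $U$ has its difference in $B$. It therefore lies in a translate of $S$, and so is trivial. Thus $U$ is $k$-AP free, and $\delta_k(N)\geq\alpha\beta^\eps$.

\medskip

It remains to prove the two propositions. Proposition \ref{growth} follows from the next three lemmas, in which $q$ is a positive integer and $K$ is sufficiently large in terms of $q$. The first uses the sifting argument of Kelley and Meka \cite{KM}.

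\begin{lemma}\label{sift}
Suppose that $\mu(X),\mu(Z),\alpha\geq K^{-q}$. Put $F(y)=|(y+Z)\cap S|/|Z|$ and $P=\{y:F(y)\geq\alpha/K\}$. If $F\geq\alpha$ on $X$, then there are sets $X',Z'$ of density at least $K^{-O_q(1)}$ such that $|(X'+z)\setminus P|\leq4|X'|/K$ for all $z\in Z'$.
\end{lemma}

\begin{proof}
Choose $u_0,\dots,u_q\in G$ independently and uniformly, and put $X'=\bigcap_i(S-u_i)$ and $Z^*=\bigcap_i(Z-u_i)$. A pair $(a,z)\in G^2$ lies in $X'\times Z^*$ with probability $(\mu(Z)F(a-z))^{q+1}$. Let $e$ count the pairs in $X'\times Z^*$ with $a-z\notin P$, and put $\tau=K^{-q}(\alpha\mu(Z))^{q+1}$. The pairs with $a-z\in X$ show that $\E\,|X'||Z^*|\geq\tau N^2$, while the definition of $P$ gives $\E\,e\leq\tau N^2/K$. So for some choice of the $u_i$,
$$|X'||Z^*|-Ke/2\geq\tau N^2/2 .$$
Then both sets have density at least $\tau/2$, and $e\leq2|X'||Z^*|/K$. At least half of all $z\in Z^*$ thus satisfy $|(X'-z)\setminus P|\leq4|X'|/K$. Let $Z'$ consist of their negatives.
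\end{proof}

The second lemma adapts an iteration of Sanders \cite{Sanders} and Schoen \cite{Schoen}, based on an idea of Katz and Koester \cite{KK}, to a set that contains only most of a sumset.

\begin{lemma}\label{iterate}
Suppose that $\mu(X),\mu(Z)\geq K^{-q}$ and that $|(X+z)\setminus P|\leq4|X|/K$ for all $z\in Z$. Then there are a non-empty set $Y\subset P$ and a set $W$ with $\mu(W)\geq K^{-O_q(1)}$ such that $|Y\cap(Y-w)|\geq|Y|/K$ for all $w\in W$.
\end{lemma}

\begin{proof}
For $0\leq j\leq q+1$, call a set $Y\subset P$ \emph{$j$-admissible} if
$$Z_j(Y)=\left\{z\in G:|(X+z)\setminus Y|\leq2^{j+2}|X|/K\right\}$$
has density at least $K^{-3^jq}$. The set $P$ is $j$-admissible for every $j$. Let $y_j$ be the least size of a $j$-admissible set. As $K$ is large,
$$K^{-q-1}N\leq|X|/2\leq y_j\leq N,$$
so $y_{j+1}\geq y_j/K$ for some $j\leq q$. For this $j$, take a $j$-admissible set $Y$ of size $y_j$, and put $Z'=Z_j(Y)$.

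Let $W$ be the set of $w$ with $\mu(Z'\cap(Z'-w))\geq\mu(Z')^2/2$. The left side has mean $\mu(Z')^2$ and is at most $\mu(Z')$, so $\mu(W)\geq\mu(Z')/2$. If $z$ and $z+w$ both lie in $Z'$, then
$$\left|(X+z)\setminus\big(Y\cap(Y-w)\big)\right|\leq|(X+z)\setminus Y|+|(X+z+w)\setminus Y|\leq2^{j+3}|X|/K.$$
Since $\mu(Z')^2/2\geq K^{-3^{j+1}q}$, the set $Y\cap(Y-w)$ is $(j+1)$-admissible for every $w\in W$. Its size is therefore at least $y_{j+1}\geq|Y|/K$.
\end{proof}

The third lemma is an asymmetric statement of Balog--Szemer\'edi--Gowers type (compare \cite[Theorem 2.35]{TV}). The point is that the exponent $15$ does not depend on $q$. The proof combines dependent random choice with the sampling method of Croot and Sisask \cite{CS}, using a bounded number of samples.

\begin{lemma}\label{asym}
Suppose that $Y$ is non-empty, $\mu(W)\geq K^{-q}$, and $|Y\cap(Y-w)|\geq|Y|/K$ for all $w\in W$. Then there are a non-empty set $Y'\subset Y$ and a set $T$ with $\mu(T)\geq K^{-O_q(1)}$ such that $|Y'+T-T|\leq K^{15}|Y'|$.
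\end{lemma}

\begin{proof}
Let $Y^*$ be the set of $y\in Y$ with $|(y+W)\cap Y|\geq|W|/(2K)$, and let $\rho(x)$ count the pairs in $Y^*\times W$ with sum $x$. Then $\sum_{x\in Y}\rho(x)\geq|Y||W|/(2K)$, and so $\sum_x\rho(x)^2\geq|Y||W|^2/(4K^2)$. Put
$$V=\{x:\rho(x)\geq K^{-4}|W|\},\qquad\text{so that}\qquad|V|\leq K^4|Y|.$$
For $u\in G$, let $Y_u=Y^*\cap(Y^*-u)$ and $W_u=W\cap(W+u)$, and let $e_u$ count the pairs in $Y_u\times W_u$ with sum outside $V$. A pair $(y,w)\in Y^*\times W$ lies in $Y_u\times W_u$ for exactly $\rho(y+w)$ values of $u$. Hence $\sum_u|Y_u||W_u|=\sum_x\rho(x)^2$ and $\sum_ue_u\leq K^{-4}|Y||W|^2$. Since also $\sum_u|W_u|=|W|^2$, for $K\geq12$ we obtain
$$\sum_{u\in G}\left(|Y_u||W_u|-Ke_u-K^{-3}|Y||W_u|\right)\geq K^{-3}|Y||W|^2 .$$
Fix $u$ for which the summand is at least its average. Then
$$|Y_u|\geq K^{-3}|Y|,\qquad\mu(W_u)\geq K^{-3}\mu(W)^2,\qquad e_u\leq|Y_u||W_u|/K.$$
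Put $F(y)=|(y+W_u)\cap V|/|W_u|$, and define
$$L=\{y\in Y_u:F(y)\geq1-2/K\},\qquad M=\{y\in G:F(y)>2/K\}.$$
Then $L\subset M$. By Markov's inequality, $|L|\geq K^{-3}|Y|/2$ and $|M|\leq K|V|/2\leq K^5|Y|/2$.

We next find many translates of $L$ that lie almost entirely in $M$. Put $j=q+6$ and $\xi=(8/K)^j$. For $\mathbf w\in G^{2j}$, let $V_{\mathbf w}$ be the set of $y$ such that $y+w_i\in V$ for at least $j$ indices $i$. Suppose that $\mathbf w$ is uniform in $W_u^{2j}$. A given element of $L$ lies outside $V_{\mathbf w}$ with probability at most $\binom{2j}{j}(2/K)^j\leq\xi$. Likewise, a given element outside $M$ lies in $V_{\mathbf w}$ with probability at most $\xi$. So at least half of the tuples in $W_u^{2j}$ satisfy
\begin{equation}\label{good}
|L\setminus V_{\mathbf w}|+|V_{\mathbf w}\setminus M|\leq2\xi N .
\end{equation}
By averaging, there is a $\mathbf v\in G^{2j}$ such that
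$$T=\{t\in G:\ \mathbf v+(t,\dots,t)\text{ satisfies \eqref{good}}\}$$
has density at least $\mu(W_u)^{2j}/2\geq K^{-O_q(1)}$. Note that $V_{\mathbf v+(t,\dots,t)}=V_{\mathbf v}-t$. For all $t,t'\in T$ we therefore have
\begin{equation}\label{shift}
|(L+t-t')\setminus M|\leq|(L+t)\setminus V_{\mathbf v}|+|V_{\mathbf v}\setminus(M+t')|\leq4\xi N\leq\tfrac12K^{-5}|W|,
\end{equation}
where the last step holds once $K\geq8^{j+1}$.

Finally, let $Y'$ be the set of $x\in Y$ with $|(x-W)\cap L|\geq K^{-5}|W|$. Since $L\subset Y^*$,
$$\sum_{x\in Y}|(x-W)\cap L|=\sum_{y\in L}|(y+W)\cap Y|\geq\tfrac14K^{-4}|Y||W|\geq2K^{-5}|Y||W|,$$
and hence $|Y'|\geq K^{-5}|Y|$. By \eqref{shift}, every $x\in Y'+T-T$ satisfies $|(x-W)\cap M|\geq K^{-5}|W|/2$. As $\sum_{x\in G}|(x-W)\cap M|=|M||W|$, we conclude that
$$|Y'+T-T|\leq2K^5|M|\leq K^{10}|Y|\leq K^{15}|Y'|,$$
as required.
\end{proof}

To prove Proposition \ref{growth}, put $q=\lceil61/\eps\rceil$ and $K=\beta^{-1/q}$, and let $P$ be as in Lemma \ref{sift}. Apply Lemmas \ref{sift}, \ref{iterate} and \ref{asym} in turn, with the same $K$ and with successively larger values of $q$ that depend only on $\eps$. This is permitted because $\beta$ is small. We obtain a non-empty set $Y'\subset P$ and a set $T$ with $\mu(T)\geq\beta^{O_\eps(1)}$ and $|Y'+T-T|\leq K^{15}|Y'|$. By Lemma \ref{PR}, some non-empty $Y''\subset Y'$ satisfies $|Y''+4T-4T|\leq K^{60}|Y''|$. Since $Y''\subset P$,
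$$\sum_{z\in Z}|(Y''+z)\cap S|=\sum_{y\in Y''}|(y+Z)\cap S|\geq\alpha|Y''||Z|/K .$$
So for some $z$, the set $Y=(Y''+z)\cap S$ has at least $\alpha|Y''|/K$ elements. Then
$$|Y+4T-4T|\leq K^{60}|Y''|\leq\alpha^{-1}K^{61}|Y|\leq\alpha^{-1}\beta^{-\eps}|Y|,$$
which proves Proposition \ref{growth}.

\medskip

We now turn to Proposition \ref{confine}. Let $\mu(W)\geq\beta$. Proposition \ref{growth} does not require $S$ to be $k$-AP free, so it applies with $S=W+W$, $X=Z=W$ and $\alpha=1$. It gives sets $Y$ and $T$ with
\begin{equation}\label{special}
\emptyset\neq Y\subset W+W,\qquad\mu(T)\geq\beta^{C(\eps)},\qquad|Y+2T-2T|\leq\beta^{-\eps}|Y| .
\end{equation}
We first use these sets to confine a bounded multiple of the common difference.

\begin{lemma}\label{multiple}
For every $\eps$ there is an integer $R$ with the following property. If $\mu(W)\geq\beta$, then there is a set $U$ with $\mu(U)\geq\beta^\eps$ such that, whenever $x,x+h,\dots,x+Rh\in U$, we have $rh\in2W-2W$ for some $r\in[R]$.
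\end{lemma}

\begin{proof}
Take $Y$ and $T$ from \eqref{special} with $\eps/3$ in place of $\eps$, and put $C=C(\eps/3)$ and $Y^+=Y+2T-2T$. Choose a positive integer $b$ with $\eps b^2/3\geq2bC+1$, and let $R=b^2$. We may assume that $N>R$.

We first group the differences $h$ into few classes, using digit expansions in the spirit of Bukh \cite{Bukh}. Let $\Lambda=[b]\cup\{b,2b,\dots,b^2\}$. Intersecting suitable translates of the sets $\lambda^{-1}\cdot T$ for $\lambda\in\Lambda$, we obtain a set $T'$ with $\mu(T')\geq\beta^{2bC}$ and $\lambda\cdot(T'-T')\subset T-T$ for all $\lambda\in\Lambda$. Each $i\in[R]$ is a sum of at most two elements of $\Lambda$, so
\begin{equation}\label{dilates}
i\cdot(T'-T')\subset2T-2T\qquad\text{for all }i\in[R].
\end{equation}
Let $H$ be a maximal set such that the translates $g+T'$ with $g\in H$ are disjoint. Then $|H|\leq\beta^{-2bC}$ and $G=H+T'-T'$.

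Form a random set $\Omega$ by including each element of $G$ independently with probability $\sigma=\beta^{\eps/3}/|Y^+|$. Call $x$ \emph{exposed} if there are $g\in H$ and distinct $t_0,\dots,t_R\in\Omega$ with
$$x\in t_0+Y\qquad\text{and}\qquad x+ig\in t_i+Y^+\quad\text{for all }i\in[R].$$
A given $x$ is exposed with probability at most
$$|H|\cdot\sigma|Y|\cdot(\sigma|Y^+|)^R\leq\beta^{\eps R/3-2bC}\sigma|Y|\leq\sigma|Y|/4 .$$
It lies in $\Omega+Y$ with probability $1-(1-\sigma)^{|Y|}\geq\sigma|Y|/2$. So for some $\Omega$, the set $U$ of elements of $\Omega+Y$ that are not exposed satisfies
$$\mu(U)\geq\sigma|Y|/4\geq\beta^{2\eps/3}/4\geq\beta^\eps .$$

Suppose that $x+ih\in U$ for $0\leq i\leq R$. Choose $t_i\in\Omega$ with $x+ih\in t_i+Y$, and $g\in H$ with $g-h\in T'-T'$. By \eqref{dilates}, $x+ig\in t_i+Y^+$ for all $i\in[R]$. Since $x$ is not exposed, $t_i=t_j$ for some $i<j$. Then $(j-i)h\in Y-Y\subset2W-2W$.
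\end{proof}

The factor $r$ has to be removed, since a progression that alternates between two translates of $S$ gives no $k$-term progression in either. As a first step, we confine all the multiples of $rh$ that the progression reaches.

\begin{lemma}\label{allmultiples}
For every $\eps$ there is an integer $R(\eps)$ with the following property. If $\mu(W)\geq\beta$, then there is a set $U$ with $\mu(U)\geq\beta^\eps$ such that, whenever $\ell\geq R(\eps)$ and $x,x+h,\dots,x+\ell h\in U$, there is an $r\in[R(\eps)]$ with
$$ih\in2W-2W\qquad\text{for all multiples $i$ of $r$ with }|i|\leq\ell .$$
\end{lemma}

\begin{proof}
Take $Y$ and $T$ from \eqref{special} with $\eps/2$ in place of $\eps$, and put $C=C(\eps/2)$. Apply Lemma \ref{packing} to $Y$ and $B=2T-2T$. Apply Lemma \ref{multiple} to $T$ with parameters $\beta^C$ and $\eps/(2C)$, and let $R(\eps)$ be the resulting integer. Each lemma gives a set of density at least $\beta^{\eps/2}$, and suitable translates of these sets meet in a set $U$ of density at least $\beta^\eps$.

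Given a progression in $U$ as in the statement, we have $rh\in B$ for some $r\in[R(\eps)]$. Its terms $x+ih$ with $r\mid i$ form a progression with difference in $B$, so they lie in one translate of $Y$. Thus $\pm ih\in Y-Y\subset2W-2W$ for these $i$.
\end{proof}

We can now prove Proposition \ref{confine}. Apply Lemma \ref{allmultiples} to $W$ twice. With parameter $\eps/2$ it gives an integer $R_1$ and a set $U_1$, and with parameter $\eps/(2R_1)$ it gives an integer $R_2$ and a set $U_2$. For $r\in[R_1]$ put $Q_r=r^{R_2}$, which is invertible modulo $N$ because $N$ is a large prime. Suitable translates of the sets
$$U_1,\quad Q_1\cdot U_2,\quad\dots,\quad Q_{R_1}\cdot U_2$$
meet in a set $U$ of density at least $\beta^{\eps/2}\big(\beta^{\eps/(2R_1)}\big)^{R_1}=\beta^\eps$. Put $\ell=R_2R_1^{R_2+1}$ and $k_1(\eps)=\ell+1$.

Consider an $(\ell+1)$-term progression in $U$ with difference $h$. It lies in a translate of $U_1$, so there is an $r\in[R_1]$ such that $ih\in2W-2W$ whenever $r\mid i$ and $|i|\leq\ell$. It also lies in a translate of $Q_r\cdot U_2$ for this same $r$, so $U_2$ contains an $(\ell+1)$-term progression with difference $g=Q_r^{-1}h$. Hence there is an $r'\in[R_2]$ such that $ig\in2W-2W$ whenever $r'\mid i$ and $|i|\leq\ell$.

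Every prime occurs in $r'$ with exponent at most $R_2$. We can therefore write $r'=uv$ with $u\mid Q_r$ and $\gcd(v,r)=1$. Choose $a\in[r]$ with $av\equiv1\pmod r$. Then $r$ divides $1-av$, and $r'$ divides $avQ_r$. Both of these integers are at most $\ell$ in absolute value, so
$$h=(1-av)h+(avQ_r)g\in(2W-2W)+(2W-2W)=4W-4W .$$
This proves Proposition \ref{confine}, and with it Theorem \ref{sumset}. \qed

\end{document}
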